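\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T^3}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\OT}{\Omega_T}
\newcommand{\one}{\mathbf 1}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Uniqueness of a planar contact discontinuity without shifts]{A shift-free proof of the uniqueness of a planar contact discontinuity among zero dissipation limits from the Navier--Stokes--Fourier system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kang, Vasseur and Wang proved that a planar contact discontinuity without shear of the three-dimensional full Euler system is stable and unique among zero dissipation limits from the Navier--Stokes--Fourier system. We give a short, self-contained proof of their theorem. Instead of transporting the interface by the flow, we estimate the pointwise minimum of the two temperature-weighted relative entropies. This yields one explicit inequality at fixed viscosity $\nu$ and heat conductivity $\kappa$, and the theorem follows by weak lower semicontinuity. No shift and no strong compactness are needed. The proof also removes a boundedness assumption on the initial data, and covers simultaneous limits with $\nu|\ln\kappa|\to\infty$.
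\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A viscous, heat-conducting gas on the torus $\T=\mathbb R^3/\mathbb Z^3$ is governed by the Navier--Stokes--Fourier system
\begin{equation}\label{NSF}
\left\{
\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=\nu\dv\mathbb S,\\
&\partial_t\E+\dv\big((\E+p)u\big)=\kappa\Delta\theta+\nu\dv(\mathbb Su).
\end{aligned}
\right.
\end{equation}
Here $\rho$ is the density, $u$ the velocity, $\theta$ the temperature and $\E=\rho(|u|^2/2+e)$ the total energy. We write $m=\rho u$ and $U=(\rho,m,\E)$. Setting $\kappa=\nu=0$ gives the full Euler system. The purpose of this paper is to give a simpler proof of the theorem of Kang, Vasseur and Wang \cite{KVW} on the contact discontinuities of that system.

The constitutive laws are those of \cite{KVW}. The viscous stress is
\[
\mathbb S=\mu_1\theta\big(\nabla u+(\nabla u)^\top\big)+\lambda_1\theta(\dv u)\,\mathrm{Id},
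\qquad \mu_1>0,\quad 2\mu_1+3\lambda_1>0.
\]
The pressure, the internal energy and the entropy are
\begin{equation}\label{laws}
p=R\rho\theta+a\rho^\gamma,\qquad
e=\frac{a\rho^{\gamma-1}}{\gamma-1}+Q(\theta),\qquad
s=-R\ln\rho+s_1(\theta),
\end{equation}
where $R,a,\theta_*$ are positive constants, $\gamma>2$, and
\[
Q(\theta)=\frac{R}{\gamma-1}\min\Big\{\theta,\frac{\theta^2}{\theta_*}\Big\},
\qquad
s_1(\theta)=\int_0^\theta\frac{Q'(y)}{y}\,dy .
\]
They obey the Gibbs relation $\theta\,ds=de+p\,d(1/\rho)$. We put $\eta(U)=-\rho s$. For $\eta$, and likewise for other functions, we use the notation
\[
\eta(U|V)=\eta(U)-\eta(V)-d\eta(V)\cdot(U-V).
\]

\subsection{Main result}
Fix $\rho_\pm>0$ and $\theta_\pm>\theta_*$ such that
\[
p(\rho_-,\theta_-)=p(\rho_+,\theta_+)=:\bar p .
\]
Because $p=(\gamma-1)\rho e$ when $\theta\ge\theta_*$, the two states at rest share the energy $\bar\E=\bar p/(\gamma-1)$. Let $U_\pm=(\rho_\pm,0,\bar\E)$. The planar contact discontinuity without shear is the stationary Euler solution
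\begin{equation}\label{contact}
\bar U=(\bar\rho,0,\bar\E)=
\begin{cases}
U_-&\text{if } 0<x_1<1/2,\\
U_+&\text{if } 1/2<x_1<1.
\end{cases}
\end{equation}
Its temperature is denoted by $\bar\theta$. With $\rho_*=\min\{\rho_-,\rho_+\}$ and $\rho^*=\max\{\rho_-,\rho_+\}$, define the convex function
\[
\F(y)=\operatorname{dist}\big(y,[\rho_*,\rho^*]\big)^2 .
\]

Let $T>0$, and let $U^{\kappa,\nu}$, $0<\kappa,\nu<1$, be admissible weak solutions of \eqref{NSF} on $[0,T]$ (Definition \ref{def}) with a common initial datum $U_0$. Their limits are understood in the sense
\begin{equation}\label{conv}
\begin{aligned}
\rho^{\kappa,\nu}&\weakto\rho&&\text{weakly-$*$ in }L^\infty(0,T;L^2(\T)),\\
m^{\kappa,\nu}&\weakto m&&\text{weakly in }L^2(0,T;L^{4/3}(\T)),\\
\E^{\kappa,\nu}&\weakto\E&&\text{weakly-$*$ in }L^\infty(0,T;\M(\T)).
\end{aligned}
\end{equation}
Here $\M$ stands for Radon measures, and the last space is the dual of $L^1(0,T;C(\T))$. We call $U=(\rho,m,\E)$ a \emph{zero dissipation limit} if it is obtained in one of two ways:
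\begin{enumerate}
\item[(a)] by letting first $\kappa\to0$ and then $\nu\to0$, along subsequences;
\item[(b)] along a sequence $(\kappa_j,\nu_j)\to(0,0)$ with $\nu_j|\ln\kappa_j|\to\infty$.
\end{enumerate}

Throughout, $C$ denotes positive constants that depend only on the constitutive laws and on $U_\pm$. Constants denoted by $K$ may also depend on $T$ and on an upper bound for the initial energy $\int_{\T}\E_0\,dx$. Neither depends on $\kappa$ or $\nu$.

\begin{theorem}\label{main}
Let $\gamma>2$, and let $\bar U$ be the contact discontinuity \eqref{contact}.

{\rm (i)} Suppose that $\mathcal H_0:=\int_{\T}\eta(U_0|\bar U)\,dx<\infty$, and let $U^{\kappa,\nu}$ be admissible weak solutions on $[0,T]$ with datum $U_0$. Then zero dissipation limits of both kinds exist, and each of them satisfies
\begin{equation}\label{stab}
\begin{aligned}
\mathcal N(U)&:=\esssup_{0<t<T}\int_{\T}\Big(\F(\rho)+\frac{|m|^2}{2\rho}\Big)dx
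+\|\E-\bar\E\|_{L^\infty(0,T;\M(\T))}\\
&\le C\big(\sqrt{\mathcal H_0}+\mathcal H_0\big).
\end{aligned}
\end{equation}

{\rm (ii)} Suppose that $\int_{\T}\eta(U_0^n|\bar U)\,dx\to0$ as $n\to\infty$. For each $n$, let $U^n=(\rho^n,m^n,\E^n)$ be any limit satisfying \eqref{conv} and \eqref{stab} for the datum $U_0^n$, for instance any zero dissipation limit. Then
\[
\begin{aligned}
\rho^n&\weakto\bar\rho&&\text{weakly-$*$ in }L^\infty(0,T;L^2(\T)),\\
m^n&\to0&&\text{in }L^\infty(0,T;L^{4/3}(\T)),\\
\E^n&\to\bar\E&&\text{in }L^\infty(0,T;\M(\T)).
\end{aligned}
\]
In particular, $\bar U$ is the only zero dissipation limit with datum $\bar U$.
\end{theorem}

At $\rho=0$, the quotient $|m|^2/\rho$ means $0$ if $m=0$ and $+\infty$ otherwise.

\subsection{Remarks on the main result}
$\bullet$ For limits of kind (a), Theorem \ref{main} is \cite[Theorem 1.1]{KVW}; the order of the limits there is specified in \cite[Sections 1.3 and 3.4--3.7]{KVW}. That theorem assumes in addition that $\eta(U_0|\bar U)$ is bounded near the plane $x_1=1/2$, and its proof does not treat limits of kind (b). As in \cite{KVW}, the existence of the solutions $U^{\kappa,\nu}$ is a hypothesis. Neither proof gives \eqref{stab} for simultaneous limits with no relation between $\kappa$ and $\nu$.

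\medskip
$\bullet$ The relative entropy method goes back to Dafermos \cite{Daf} and DiPerna \cite{DiP}, and gives uniqueness of Lipschitz solutions among entropy solutions. For discontinuous solutions in several dimensions such uniqueness can fail \cite{CDK}, which is one reason to work with dissipation limits. For a contact discontinuity, Serre and Vasseur \cite{SV} found that the relative entropies on the two sides should be weighted by $\theta_-$ and $\theta_+$. Vasseur and Wang \cite{VW} used these weights for the one-dimensional dissipation limit, and \cite{KVW} treated three dimensions. Recently Faile, Lacroix-Violet and Vasseur \cite{FLV} obtained the analogous result for general entropy waves, under different constitutive laws for which weak solutions are known to exist. Like \cite{KVW}, they transport the profile by the flow, mollify it, and take successive limits.

\medskip
$\bullet$ In \cite{KVW}, the indicator function of one side is transported along a mollified velocity and then mollified again. Four parameters are removed in turn. The limit $\kappa\to0$ requires Aubin--Lions compactness for the density, the entropy and the shift, and the removal of the second mollification requires Lions' commutator lemma. Here all of this is replaced by Lemmas \ref{comm} and \ref{pos}, whose proofs use only the heat kernel and the chain rule. We keep from \cite{KVW} the elementary bounds of Section \ref{sec:prelim} and the recovery of the density from the continuity equation, and we prove them again below.

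\medskip
$\bullet$ The two lemmas adapt known ideas from linear transport theory. Lemma \ref{pos} is a one-sided form of the renormalization of DiPerna and Lions \cite{DL}; see \cite{MMM} for renormalization of the entropy in flows without heat conduction. Commutators were estimated by interpolation along the heat semigroup by Ambrosio and Trevisan \cite{AT}. For divergence-free fields, Huysmans and Said \cite{HS} proved that the DiPerna--Lions commutator is square integrable over scales, and Bru\'e, Colombo, De Philippis and Johansson \cite{BCDJ} derived related bounds from the heat flow. Lemma \ref{comm} is a variant of these estimates. It smooths both factors, as in Constantin, E and Titi \cite{CET}, and needs no condition on $\dv u$. What is new here is the reduction of Theorem \ref{main} to these linear facts.

\subsection{Ideas of the proof}
Set
\begin{equation}\label{defH}
H_\pm(U)=\theta_\pm\,\eta(U|U_\pm),\qquad H(U)=\min\{H_-(U),H_+(U)\}.
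\end{equation}
In \cite[Lemma 2.2]{KVW}, $H$ serves as a lower bound for the shifted functional. Our observation is that its evolution can be estimated directly. Write $y^+=\max\{y,0\}$. Since the two pressures are equal,
\begin{equation}\label{split}
H=H_--w^+,\qquad w:=H_--H_+=(\theta_+-\theta_-)\rho s+(g_+-g_-)\rho,
\end{equation}
with constants $g_\pm$ and no constant term. The integral of $H_-$ never exceeds its initial value, because $U_-$ is a constant state. If $\theta_+\ge\theta_-$, the mass equation and the entropy inequality give
\[
\partial_tw+\dv(wu+q)\ge0,\qquad \|q\|_{L^1}\le K\sqrt\kappa ,
\]
where $q$ comes from the heat flux. If $q$ were zero and everything were smooth, $\int w^+dx$ would be nondecreasing, and we would obtain $\int H(U(t))\,dx\le\int H(U_0)\,dx$.

In general we first smooth $w$ by the heat kernel at time $\sigma$. The flux $q$ then costs $K\sqrt{\kappa/\sigma}$, and a commutator appears. Its $L^1$ norm is square integrable with respect to $d\sigma/\sigma$, so it is small for \emph{some} $\sigma\in[\kappa^{1/2},\kappa^{1/4}]$. One such $\sigma$ is enough, and it gives
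\[
\int_{\T}H(U^{\kappa,\nu}(t))\,dx\le\int_{\T}\bar\theta\,\eta(U_0|\bar U)\,dx+\frac{K}{\sqrt{\nu|\ln\kappa|}} .
\]

Section \ref{sec:prelim} contains the definition of solutions, their a priori bounds and the coercivity of $H$. In Section \ref{sec:proof} we prove the last inequality and deduce the theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Admissible weak solutions}
Let $\OT=(0,T)\times\T$. An initial datum $U_0=(\rho_0,\rho_0u_0,\E_0)$ and its entropy $s_0$ are determined by functions $(\rho_0,u_0,\theta_0)$ through \eqref{laws}.

\begin{definition}\label{def}
Let $\rho\ge0$, $\theta>0$ and $u\in L^2(0,T;H^1(\T))$. We call $U=(\rho,\rho u,\E)$ an admissible weak solution of \eqref{NSF} with datum $U_0$ if the momentum equation holds in the sense of distributions and the following conditions are met.

{\rm (i)} For all $\varphi\in C_c^\infty([0,T)\times\T)$,
\begin{equation}\label{mass}
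\int_{\OT}\big(\rho\,\partial_t\varphi+m\cdot\nabla\varphi\big)\,dx\,dt+\int_{\T}\rho_0\,\varphi(0)\,dx=0 .
\end{equation}

{\rm (ii)} For almost every $t\in(0,T)$,
\begin{equation}\label{energy}
\int_{\T}\E(t)\,dx\le\int_{\T}\E_0\,dx<\infty .
\end{equation}

{\rm (iii)} For all nonnegative $\varphi\in C_c^\infty([0,T)\times\T)$,
\begin{equation}\label{entropy}
\int_{\OT}\Big[\rho s\,\partial_t\varphi+\Big(\rho su-\kappa\frac{\nabla\theta}{\theta}\Big)\cdot\nabla\varphi+D\varphi\Big]dx\,dt
+\int_{\T}\rho_0s_0\,\varphi(0)\,dx\le0,
\end{equation}
where $D=\kappa|\nabla\theta|^2/\theta^2+\nu\,(\mathbb S:\nabla u)/\theta$.
\end{definition}

Definition 2.1 of \cite{KVW} also imposes some continuity in time, which we do not need. We shall not use the momentum equation either.

\begin{lemma}\label{apriori}
An admissible weak solution satisfies $D\ge0$. For almost every $t$,
\begin{gather}
\int_{\T}\rho(t)\,dx=\int_{\T}\rho_0\,dx,\qquad
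\int_{\T}(\rho s)(t)\,dx\ge\int_{\T}\rho_0s_0\,dx,\label{global}\\
\int_{\T}\big(\rho^2+(\rho s)^2+|m|^{4/3}+\E\big)(t)\,dx\le K,\label{bounds}
\end{gather}
and \eqref{bounds} holds for the initial datum as well. Moreover,
\begin{equation}\label{diss}
\nu\|\nabla u\|_{L^2(\OT)}^2+\kappa\|\nabla\theta/\theta\|_{L^2(\OT)}^2\le K .
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha=(\gamma-2)/(\gamma-1)\in(0,1)$. The function $s_1$ is bounded near $0$ and grows logarithmically, so $s_1^2\le C(1+Q)^\alpha$. Hence
\[
\rho^2s_1^2\le C(\rho^\gamma)^{1-\alpha}(\rho+\rho Q)^\alpha\le C(1+\E).
\]
Also $\rho^2(1+\ln^2\rho)\le C(1+\rho^\gamma)$ and $|m|^{4/3}=(\rho^2)^{1/3}(\rho|u|^2)^{2/3}$. The integrand in \eqref{bounds} is therefore at most $C(1+\E)$, and \eqref{bounds} follows from \eqref{energy}.

Next,
\[
\frac{\mathbb S:\nabla u}{\theta}=\frac{\mu_1}{2}\big|\nabla u+(\nabla u)^\top\big|^2+\lambda_1(\dv u)^2
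\ge\Big(\frac{2\mu_1}{3}+\lambda_1\Big)(\dv u)^2,
\]
so $D\ge0$. Test functions independent of $x$ in \eqref{mass} and \eqref{entropy} give \eqref{global} and, in view of \eqref{bounds}, the bound $\int_{\OT}D\,dx\,dt\le K$. This implies \eqref{diss}, because $\mu_1+\lambda_1>0$ and integration by parts gives
\[
\int_{\T}\frac{\mathbb S:\nabla u}{\theta}\,dx=\int_{\T}\big(\mu_1|\nabla u|^2+(\mu_1+\lambda_1)(\dv u)^2\big)\,dx .\qedhere
\]
\end{proof}

\subsection{Weighted relative entropies}
Let $g=e+p/\rho-\theta s$, and let $g_\pm$ be its values at $U_\pm$. The Gibbs relation can be written as $\theta\,d(\rho s)=d(\rho e)-g\,d\rho$, and $d(\rho e)=d\E$ at a state with $m=0$. Thus $\theta_\pm\,d\eta(U_\pm)=g_\pm\,d\rho-d\E$. Using also $\rho(g-e+\theta s)=p$, we find that the functions in \eqref{defH} are
\begin{equation}\label{affine}
H_\pm(U)=\E-\theta_\pm\rho s-g_\pm\rho+\bar p .
\end{equation}
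This proves \eqref{split}.

\begin{lemma}\label{coercive}
For every state $U$ we have $(\rho-\rho_\pm)^2\le CH_\pm(U)$ and
\begin{equation}\label{coer}
\F(\rho)+\frac{|m|^2}{2\rho}+|\E-\bar\E|\le C\big(\sqrt{H(U)}+H(U)\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix one of the two signs, and put
\[
\Pi(\rho)=\frac{a\rho^\gamma}{\gamma-1},\qquad
\Phi(\theta)=\int_{\theta_\pm}^\theta\Big(1-\frac{\theta_\pm}{y}\Big)Q'(y)\,dy .
\]
By \eqref{laws}, $g=\Pi'(\rho)+R\theta(1+\ln\rho)+Q(\theta)-\theta s_1(\theta)$. Inserting this in \eqref{affine} expresses $H_\pm$ as a sum of four nonnegative terms:
\[
H_\pm=\frac{|m|^2}{2\rho}+\Pi(\rho|\rho_\pm)
+R\theta_\pm\Big(\rho\ln\frac{\rho}{\rho_\pm}-\rho+\rho_\pm\Big)+\rho\,\Phi(\theta).
\]
As $\gamma>2$, Taylor's formula gives $\Pi(\rho|\rho_\pm)\ge a\rho_\pm^{\gamma-2}(\rho-\rho_\pm)^2$. Hence $\F(\rho)\le(\rho-\rho_\pm)^2\le CH_\pm$, and in particular $\rho\le C(1+H_\pm)$.

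The function $\Phi$ is continuous on $[0,\infty)$ and vanishes only at $\theta_\pm$. It satisfies $\Phi''(\theta_\pm)>0$, and $\Phi/Q\to1$ at infinity. Therefore $|Q(\theta)-Q(\theta_\pm)|\le C(\sqrt\Phi+\Phi)$, and
\[
\rho\,|Q(\theta)-Q(\theta_\pm)|\le C\big(\sqrt{\rho H_\pm}+H_\pm\big)\le C\big(\sqrt{H_\pm}+H_\pm\big).
\]
Since $\bar\E=\Pi(\rho_\pm)+\rho_\pm Q(\theta_\pm)$ for both signs,
\[
\E-\bar\E=\frac{|m|^2}{2\rho}+\Pi(\rho|\rho_\pm)
+\big(\Pi'(\rho_\pm)+Q(\theta_\pm)\big)(\rho-\rho_\pm)+\rho\big(Q(\theta)-Q(\theta_\pm)\big).
\]
Every term on the right has now been estimated. So \eqref{coer} holds with either of $H_-$, $H_+$ in place of $H$, and hence with their minimum.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $P_\sigma=e^{\sigma\Delta}$ be the heat semigroup on $\T$, acting in $x$ only. It is the convolution with a Gaussian. It is therefore symmetric, preserves positivity and integrals, commutes with derivatives and contracts every $L^p$ norm. We also use
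\begin{equation}\label{heat}
\|\nabla P_\sigma f\|_{L^1}\le\frac{C}{\sqrt\sigma}\|f\|_{L^1},
\qquad
\int_0^\infty\|\nabla P_\sigma f\|_{L^2}^2\,d\sigma\le\frac12\|f\|_{L^2}^2 .
\end{equation}
The first bound follows by differentiating the Gaussian, and the second is the energy inequality for the heat equation.

\subsection{A commutator estimate}

\begin{lemma}\label{comm}
For $w\in L^2(\OT)$ and $u\in L^2(0,T;H^1(\T))$, let
\[
r_\sigma=\dv\big(P_\sigma(wu)-P_\sigma w\,P_\sigma u\big).
\]
Then
\[
\int_0^\infty\|r_\sigma\|_{L^1(\OT)}^2\,\frac{d\sigma}{\sigma}\le C\|w\|_{L^2(\OT)}^2\|\nabla u\|_{L^2(\OT)}^2 .
\]
\end{lemma}

\begin{proof}
For almost every $t$, the map $\tau\mapsto P_{\sigma-\tau}(P_\tau w\,P_\tau u)$ is continuous from $[0,\sigma]$ to $L^1(\T)$ and smooth on $(0,\sigma)$. Integrating its derivative gives the classical covariance identity (cf.\ \cite{BGL})
\[
P_\sigma(wu)-P_\sigma w\,P_\sigma u
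=2\int_0^\sigma P_{\sigma-\tau}\Big(\sum_{i=1}^3\partial_iP_\tau w\;\partial_iP_\tau u\Big)\,d\tau .
\]
Put $h(\tau)=\sqrt\tau\,\|\nabla P_\tau w\|_{L^2(\OT)}$. Take the divergence of the identity, and apply the first bound in \eqref{heat} and the Cauchy--Schwarz inequality on $\OT$. With the substitution $\tau=b\sigma$, this gives
\[
\begin{aligned}
\|r_\sigma\|_{L^1(\OT)}
&\le C\|\nabla u\|_{L^2(\OT)}\int_0^\sigma\frac{h(\tau)\,d\tau}{\sqrt{\tau(\sigma-\tau)}}\\
&= C\|\nabla u\|_{L^2(\OT)}\int_0^1\frac{h(b\sigma)\,db}{\sqrt{b(1-b)}} .
\end{aligned}
\]
For each $b\in(0,1)$, the second bound in \eqref{heat} gives
\[
\int_0^\infty h(b\sigma)^2\,\frac{d\sigma}{\sigma}
=\int_0^\infty\|\nabla P_\tau w\|_{L^2(\OT)}^2\,d\tau\le\frac12\|w\|_{L^2(\OT)}^2 .
\]
Since $\int_0^1db/\sqrt{b(1-b)}=\pi$, Minkowski's inequality in $L^2(d\sigma/\sigma)$ completes the proof.
\end{proof}

\subsection{The positive part of a supersolution}

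\begin{lemma}\label{pos}
Let $w,u,r_\sigma$ be as in Lemma \ref{comm}, and let $q\in L^1(\OT;\mathbb R^3)$ and $w_0\in L^2(\T)$. Assume that
\begin{equation}\label{super}
\int_{\OT}\big(w\,\partial_t\varphi+(wu+q)\cdot\nabla\varphi\big)\,dx\,dt+\int_{\T}w_0\,\varphi(0)\,dx\le0
\end{equation}
for all nonnegative $\varphi\in C_c^\infty([0,T)\times\T)$. Then, for each $\sigma>0$ and almost every $t\in(0,T)$,
\[
\int_{\T}w^+(t)\,dx\ge\int_{\T}(P_\sigma w_0)^+dx-\|r_\sigma\|_{L^1(\OT)}-\frac{C}{\sqrt\sigma}\|q\|_{L^1(\OT)} .
\]
\end{lemma}

\begin{proof}
The functions $z=P_\sigma w$ and $v=P_\sigma u$ belong to $L^2(0,T;C^1(\T))$, and
\[
f:=-\dv P_\sigma(wu+q)=-\dv(zv)-r_\sigma-\dv P_\sigma q
\]
belongs to $L^1(\OT)$. For $t<0$, put $z=P_\sigma w_0$ and $f=0$. Then \eqref{super}, tested with $P_\sigma\varphi$, says that $\partial_tz\ge f$ in $\mathcal D'((-\infty,T)\times\T)$. It follows that
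\begin{equation}\label{kato}
\partial_tz^+\ge\one_{\{z>0\}}f\qquad\text{in }\mathcal D'((-\infty,T)\times\T).
\end{equation}
Indeed, let $\beta(y)=((y^+)^2+\delta^2)^{1/2}$ with $\delta>0$, so that $\beta'$ is continuous with values in $[0,1]$. The inequality $\partial_t\beta(z)\ge\beta'(z)f$ holds for space-time mollifications of $z$ and $f$ by the chain rule. It passes to $z$ and $f$ by convergence in $L^1_{\rm loc}$, and $\delta\to0$ gives \eqref{kato}.

Now integrate \eqref{kato} over $\T$. The term $\one_{\{z>0\}}\dv(zv)=\dv(z^+v)$ has integral zero. Hence, for almost every $t\in(0,T)$,
\[
\int_{\T}z^+(t)\,dx\ge\int_{\T}(P_\sigma w_0)^+dx-\|r_\sigma\|_{L^1(\OT)}-\|\dv P_\sigma q\|_{L^1(\OT)} .
\]
We conclude by $z^+\le P_\sigma(w^+)$ and \eqref{heat}.
\end{proof}

\subsection{Relative entropy inequality}

\begin{proposition}\label{key}
Let $0<\kappa,\nu<1$, and let $U$ be an admissible weak solution of \eqref{NSF} with datum $U_0$. Then, for almost every $t\in(0,T)$,
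\[
\int_{\T}H(U(t))\,dx\le\int_{\T}\bar\theta\,\eta(U_0|\bar U)\,dx+\frac{K}{\sqrt{\nu|\ln\kappa|}} .
\]
\end{proposition}

\begin{proof}
Translation by $1/2$ in $x_1$ exchanges the two states, so we may assume $\theta_+\ge\theta_-$. Let $w=H_-(U)-H_+(U)$ and $w_0=H_-(U_0)-H_+(U_0)$. By \eqref{affine}, \eqref{energy} and \eqref{global}, $\int_{\T}H_-(U(t))\,dx\le\int_{\T}H_-(U_0)\,dx$. So, for almost every $t$,
\begin{equation}\label{step1}
\int_{\T}H(U(t))\,dx\le\int_{\T}H_-(U_0)\,dx-\int_{\T}w^+(t)\,dx .
\end{equation}

Multiply \eqref{entropy} by $\theta_+-\theta_-\ge0$, discard the nonnegative term containing $D$, and add \eqref{mass} multiplied by $g_+-g_-$. By \eqref{split}, the result is \eqref{super} with $q=-(\theta_+-\theta_-)\kappa\nabla\theta/\theta$. Lemma \ref{apriori} gives
\begin{equation}\label{sizes}
\begin{gathered}
\|w\|_{L^2(\OT)}+\|w_0\|_{L^2(\T)}\le K,\\
\|\nabla u\|_{L^2(\OT)}\le K/\sqrt\nu,\qquad \|q\|_{L^1(\OT)}\le K\sqrt\kappa .
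\end{gathered}
\end{equation}

Let $A=\{1/2<x_1<1\}\subset\T$. Averaging the bound $\|\one_A(\cdot-y)-\one_A\|_{L^2}\le\sqrt{2|y|}$ against the Gaussian gives $\|P_\sigma\one_A-\one_A\|_{L^2}\le C\sigma^{1/4}$. Therefore
\begin{equation}\label{step2}
\int_{\T}(P_\sigma w_0)^+dx\ge\int_AP_\sigma w_0\,dx=\int_{\T}w_0\,P_\sigma\one_A\,dx\ge\int_Aw_0\,dx-K\sigma^{1/4}.
\end{equation}
Note that $H_-(U_0)-\one_Aw_0=\bar\theta\,\eta(U_0|\bar U)$. Combining \eqref{step1}, Lemma \ref{pos} and \eqref{step2}, we obtain for each $\sigma>0$ and almost every $t$
\begin{equation}\label{step3}
\int_{\T}H(U(t))\,dx\le\int_{\T}\bar\theta\,\eta(U_0|\bar U)\,dx
+\|r_\sigma\|_{L^1(\OT)}+K\Big(\sigma^{1/4}+\sqrt{\frac\kappa\sigma}\Big).
\end{equation}

The interval $[\kappa^{1/2},\kappa^{1/4}]$ has measure $|\ln\kappa|/4$ with respect to $d\sigma/\sigma$. By Lemma \ref{comm} and \eqref{sizes}, it contains a point $\sigma$ at which
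\[
\|r_\sigma\|_{L^1(\OT)}^2\le\frac{K}{\nu|\ln\kappa|} .
\]
For this $\sigma$ we also have $\sigma^{1/4}+\sqrt{\kappa/\sigma}\le2\kappa^{1/16}\le C|\ln\kappa|^{-1/2}$. Since $\nu<1$, the proposition follows from \eqref{step3}.
\end{proof}

\subsection{Passing to the limit}
We prove part (i) of Theorem \ref{main}. By \eqref{bounds}, the family $U^{\kappa,\nu}$ is bounded in the spaces of \eqref{conv}, and its weak limits obey the same bounds. The Banach--Alaoglu theorem therefore provides limits of both kinds (a) and (b).

Proposition \ref{key}, Lemma \ref{coercive} and the inequality $\int_{\T}\sqrt H\,dx\le(\int_{\T}H\,dx)^{1/2}$ give
\begin{equation}\label{prelimit}
\mathcal N(U^{\kappa,\nu})\le C\big(\sqrt{\mathcal H_0+\omega}+\mathcal H_0+\omega\big),
\qquad \omega=\frac{K}{\sqrt{\nu|\ln\kappa|}} .
\end{equation}
The functional $\mathcal N$ is sequentially lower semicontinuous under \eqref{conv}. Indeed, its second term is a dual norm. Its first term is the supremum, over intervals $I\subset(0,T)$, of
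\[
\frac1{|I|}\int_I\int_{\T}\Big(\F(\rho)+\frac{|m|^2}{2\rho}\Big)dx\,dt .
\]
Each of these integrals is weakly lower semicontinuous, because the integrand is nonnegative, convex and lower semicontinuous on $[0,\infty)\times\mathbb R^3$.

In case (b), $\omega\to0$, so \eqref{prelimit} gives \eqref{stab}. In case (a), $\omega\to0$ as $\kappa\to0$ with $\nu$ fixed, so each intermediate limit $U^\nu$ satisfies \eqref{stab}. The right-hand side of \eqref{stab} does not depend on $\nu$, and the inequality persists as $\nu\to0$. This proves (i).

\subsection{Uniqueness}
We prove part (ii). By \eqref{stab}, $\mathcal N(U^n)\to0$, which includes the convergence of $\E^n$. Since $0\le\rho^n\le\rho^*+\sqrt{\F(\rho^n)}$, the densities are bounded in $L^\infty(0,T;L^2(\T))$. H\"older's inequality
\[
\|m^n(t)\|_{L^{4/3}(\T)}^2\le\|\rho^n(t)\|_{L^2(\T)}\int_{\T}\frac{|m^n(t)|^2}{\rho^n(t)}\,dx
\]
then shows that $m^n\to0$ in $L^\infty(0,T;L^{4/3}(\T))$.

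Lemma \ref{coercive} gives $\|\rho_0^n-\bar\rho\|_{L^2(\T)}^2\le C\int_{\T}\eta(U_0^n|\bar U)\,dx\to0$. Equation \eqref{mass} is linear in $(\rho,m)$ and is preserved under \eqref{conv}, so it holds for $(\rho^n,m^n)$ with datum $\rho_0^n$. Given $\phi\in C_c^\infty(\OT)$, use it with $\varphi(t,x)=\int_t^T\phi(t',x)\,dt'$. This yields
\[
\int_{\OT}\rho^n\phi\,dx\,dt=\int_{\OT}\big(\rho_0^n\,\phi+m^n\cdot\nabla\varphi\big)\,dx\,dt
\longrightarrow\int_{\OT}\bar\rho\,\phi\,dx\,dt .
\]
Together with the uniform bound, this proves $\rho^n\weakto\bar\rho$ weakly-$*$ in $L^\infty(0,T;L^2(\T))$.

Finally, if $U$ is a zero dissipation limit with datum $\bar U$, the constant sequences $U_0^n=\bar U$ and $U^n=U$ give $U=\bar U$. The proof of Theorem \ref{main} is complete. \qed

\end{document}
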